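\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exactly solvable time-dependent potentials with prescribed time evolution\\ from a static non-Hermitian Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the time-dependent Dyson relation for a particle in an arbitrary smooth well on an interval. The static non-Hermitian Hamiltonian is obtained by dropping one boundary condition, and its Hermitian counterparts have real, local, time-dependent potentials. Any unitary transformation of finitely many levels is produced by such an exactly solvable potential, in any prescribed time and with no effect on the other levels. For the square well we determine all time-evolution operators that smooth pulses can generate, and show that the method reaches every one of them. It follows that any two smooth wells can be joined by one local potential that is transitionless for all eigenstates at once.
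\end{abstract}

\maketitle

\section{Introduction}

Few explicitly time-dependent Hamiltonians have a time-dependent Schr\"odinger equation (TDSE) that can be solved exactly. To the established tools, such as invariants \cite{LR} and Darboux transformations \cite{MS,BS}, Fring and Frith \cite{FF} added a method that starts from a static non-Hermitian Hamiltonian $H$. In units $\hbar=2m=1$, they relate the two equations
\begin{equation}
i\partial_t\phi=h(t)\phi,\qquad i\partial_t\Psi=H\Psi,\qquad h=h^\dagger,\quad H\neq H^\dagger, \label{TS}
\end{equation}
by a Dyson map, $\phi=\eta(t)\Psi$. This map and the metric $\rho=\eta^\dagger\eta$ obey the time-dependent Dyson and quasi-Hermiticity relations, which we write as
\begin{equation}
(i\partial_t-h)\,\eta=\eta\,(i\partial_t-H),\qquad i\partial_t\rho^{-1}=H\rho^{-1}-\rho^{-1}H^\dagger . \label{Dyson}
\end{equation}

The example solved in \cite{FF} is a $2\times2$ matrix $h(t)$ that is diagonal at all times, and infinite-dimensional Hilbert spaces were left as an open problem. Time-dependent Dyson maps have since been found for higher spins \cite{spin}, coupled oscillators \cite{osc} and spin-boson systems \cite{FR}, and they have been combined with Darboux transformations \cite{CFF}; see \cite{rev} for a review. In these constructions $\eta$ is typically a matrix or an exponential of finitely many generators, and the time evolution is whatever this Ansatz produces. Here we prescribe the time evolution in advance and ask how much of it the method can reach.

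We take a real function $v\in C^\infty[0,\pi]$ and the static operator
\begin{equation}
H=-\partial_x^2+v(x),\qquad \Psi(0)=0,\qquad\text{no condition at }x=\pi, \label{H}
\end{equation}
in $L^2(0,\pi)$. It is not Hermitian, since the domain of $H^\dagger$ also requires $\Psi(\pi)=\Psi'(\pi)=0$. Every complex number $E$ is an eigenvalue, with an eigenfunction $\sigma(x,E)$ normalized by $\sigma_x(0,E)=1$. Unlike a matrix Hamiltonian, $H$ does not determine $\Psi(t)$ from $\Psi(0)$, and we will exploit this freedom.

Restoring the condition $\Psi(\pi)=0$ gives a Hermitian operator $h_0$ with eigenvalues $E_1<E_2<\dots$ and real orthonormal eigenfunctions $s_n=\nu_n\sigma(\cdot,E_n)$. We write $e_n=s_ne^{-iE_nt}$. The Hermitian systems we wish to solve are
\begin{equation}
h(t)=-\partial_x^2+V(x,t),\qquad \phi(0,t)=\phi(\pi,t)=0, \label{h}
\end{equation}
with time-evolution operator $u(t,t')$. We call $V$ a \emph{pulse} of duration $T$ if it is real and smooth on $[0,\pi]\times[0,T]$ and equals $v$ for $t$ near $0$ and near $T$. Its effect is the unitary operator
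\begin{equation}
S=e^{ih_0T}u(T,0),\qquad S_{mn}=\langle s_m|Ss_n\rangle .
\end{equation}
By \emph{exactly solvable} we mean that $V$ and a complete orthonormal set of solutions are given in terms of explicit convergent series, integrals over $x$ and determinants, with no time ordering. We will prove three statements, of which the second is the main result.

\medskip
\noindent\textbf{(i)} \emph{Let $v$, $T>0$ and $N$ be arbitrary. Let $S$ be any unitary transformation of $s_1,\dots,s_N$, extended by $Ss_n=s_n$ for $n>N$. Then $S$ is produced by an exactly solvable pulse of duration $T$. The pulse is obtained from $H$ by a Dyson map and is given by a $2N\times2N$ determinant.}

\medskip
\noindent\textbf{(ii)} \emph{Let $v=0$ and $T>0$. A unitary operator $S$ is produced by some pulse of duration $T$ if and only if there are constants $c_0,c_1,\dots$ such that, for every $J\geq1$,}
\begin{equation}
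\Big\|Ss_n-\sum_{l=0}^{J-1}\frac{c_l}{n^{2l}}\,s_n\Big\|=O(n^{-2J}),\qquad n\to\infty . \label{adm}
\end{equation}
\emph{Every such $S$ is produced by an exactly solvable pulse, obtained from $H$ by a Dyson map and given by a Fredholm determinant.}

\medskip
\noindent\textbf{(iii)} \emph{For any real $v_0,v_1\in C^\infty[0,\pi]$ and any $T>0$ there is a real smooth $V(x,t)$, equal to $v_0$ near $t=0$ and to $v_1$ near $t=T$, that carries the $n$th eigenstate of $v_0$ exactly into the $n$th eigenstate of $v_1$, up to a phase, for all $n$ simultaneously.}
\medskip

The closest results of this kind come from quantum control. Solvable pulses can be reverse engineered for two-level systems \cite{BDS}, and gates for a particle in a box have been synthesized perturbatively \cite{Gautam}. Morancey and Nersesyan \cite{MN} proved that finitely many states on an interval can be steered exactly in a sufficiently long time, without prescribing the evolution of the remaining states. Infinitely many states can be steered up to finite-dimensional projections \cite{Duca}, and a single state on the circle can be steered exactly in any time \cite{Ner}. The results \cite{MN,Duca,Ner} use only a few fixed spatial profiles, whereas we shape the whole potential. In return we obtain the entire operator $u(T,0)$, for any $T$, from a formula. Local shortcuts to adiabaticity that do not depend on the state are known for scale-invariant driving \cite{DJC}, while the general fast-forward potentials depend on the state and may diverge at its nodes \cite{PJ}. To our knowledge (i)--(iii) are new.

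Two of our tools are borrowed. The triangular factorization is that of Gel'fand and Levitan \cite{GL}, in the time-dependent form of the Zakharov-Shabat dressing method \cite{ZS}. For kernels of finite rank it is a binary Darboux transformation \cite{MS}. The series solutions for $H$ are a variant of the flatness method for linear boundary control \cite{MRR}. What we add is a form of the metric that restores the missing boundary condition. It converts the linear freedom at $x=\pi$ into a real potential with unitary dynamics. We also show that this metric can be kept nonsingular for every $T$, and that the construction is exhaustive.

\section{A general non-Hermitian Schr\"odinger operator}

We use the same letter for an integral operator and its kernel, and often suppress $t$. The symbol $H_x$ denotes the differential expression in (\ref{H}) acting on the variable $x$, and
\begin{equation}
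D=i\partial_t-H_x+H_y .
\end{equation}
A kernel $X(x,y,t)$ is called \emph{regular} if it is continuous on $[0,\pi]^2\times[0,T]$ and smooth on each of the closed regions $y\leq x$ and $y\geq x$. Adjoints and products of regular kernels are regular, as one sees by splitting the integral at $x$ and $y$.

For the metric we make the Ansatz
\begin{equation}
\rho^{-1}=WW^\dagger=\mathbb{I}+F,\qquad W=\mathbb{I}+A,\qquad F=A+A^\dagger+AA^\dagger, \label{Ansatz}
\end{equation}
where $A$ is a regular kernel subject to the constraints
\begin{eqnarray}
&&DA=0\quad\text{for }x\neq y, \label{c1}\\
&&A(0,y,t)=A(x,0,t)=A(x,\pi,t)=0, \label{c2}\\
&&\det[\mathbb{I}+A(t)]\neq0\quad\text{for all }t. \label{c3}
\end{eqnarray}
The determinant is Fredholm's, so (\ref{c3}) says that $W$ is invertible. Nothing is required of $A(\pi,y,t)$. We first show that every solution of (\ref{c1})--(\ref{c3}) yields a solved system of the form (\ref{h}).

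\emph{The metric.} Let $X$ be regular with $DX=0$ off the diagonal, let $g$ be smooth on $[0,a]$, and let $0<y<a$. Using $H_yX=H_zX-iX_t$ and integrating by parts gives
\begin{equation}
H_y\int_0^a g(z)X(z,y)\,dz=\int_0^a\big[(H_zg)X-igX_t\big]dz+\big[g_zX-gX_z\big]_{z=0}^{z=a}. \label{Green}
\end{equation}
The point $z=y$ contributes nothing. Differentiation in $y$ produces the jump of $X_y$ there, and integration by parts produces the jump of $X_z$ with the same sign. Their sum is the jump of the derivative along the diagonal, which vanishes because $X$ is continuous.

Complex conjugation of (\ref{c1}) gives $DA^\dagger=0$. For $y<a<x$ we split $(AA^\dagger)(x,y)=\int_0^\pi A(x,z)A^\dagger(z,y)dz$ at $z=a$. We use (\ref{Green}) on $[0,a]$, and its counterpart with the two factors exchanged on $[a,\pi]$. The terms at $z=a$ cancel, and by (\ref{c2})
\begin{equation}
D(AA^\dagger)=\big[A_z(x,z)A^\dagger(z,y)-A(x,z)A^\dagger_z(z,y)\big]_{z=0}^{z=\pi}=0 .
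\end{equation}
Thus $F$ is a regular Hermitian kernel with
\begin{equation}
DF=0\quad(x\neq y),\qquad F(0,y)=F(x,0)=0. \label{DF}
\end{equation}
By (\ref{Green}) this gives the second relation in (\ref{Dyson}) on the domain of $H^\dagger$. By (\ref{c3}) the metric is positive, bounded and boundedly invertible.

\emph{The Dyson map.} In place of the Hermitian square root of $\rho$ used in \cite{FF} we take a triangular one,
\begin{equation}
(\eta\Psi)(x)=\Psi(x)+\int_0^xK(x,y)\Psi(y)\,dy, \label{eta}
\end{equation}
where $K$ solves the Gel'fand-Levitan equation
\begin{equation}
K(x,y)+F(x,y)+\int_0^xK(x,z)F(z,y)\,dz=0,\qquad 0\leq y\leq x. \label{GL}
\end{equation}
The compression of $\mathbb{I}+F$ to $L^2(0,x)$ is strictly positive. Hence the homogeneous equation has only the zero solution, and (\ref{GL}) has a unique solution. It obeys $K(x,0)=0$.

To see that $K$ is smooth, put $y=xr$ and $z=xr'$, which turns (\ref{GL}) into an equation on the fixed interval $0\leq r\leq1$. Splitting the integral at $r'=r$ shows that its integral operator maps $C^p[0,1]$ into $C^{p+1}[0,1]$ for every $p$ and depends smoothly on $(x,t)$. By the Fredholm alternative the equation is invertible in each $C^p[0,1]$, so $K(x,xr,t)$ is smooth on $[0,\pi]\times[0,1]\times[0,T]$. In particular $K(x,x,t)$ is smooth, and $\eta$ maps smooth functions to smooth functions.

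Equation (\ref{GL}) says that $\eta(\mathbb{I}+F)=\mathbb{I}+B$, where $B$ is a bounded kernel supported in $y\geq x$. The kernel of $\eta(\mathbb{I}+F)\eta^\dagger-\mathbb{I}$ is then supported in $y\geq x$ as well. Since it is Hermitian, it vanishes. The Volterra operator $\eta$ is invertible, and we conclude that
\begin{equation}
\eta^\dagger\eta=\rho,\qquad(\eta^\dagger)^{-1}=\mathbb{I}+B,\qquad Q:=\eta W\ \text{ is unitary}. \label{Q}
\end{equation}

\emph{The potential.} We define
\begin{equation}
V=v+2\frac{d}{dx}K(x,x,t)=v-2\,\partial_x^2\ln\tau,\qquad\tau(x,t)=\det\big(\mathbb{I}+F\big)\big|_{L^2(0,x)} . \label{V}
\end{equation}
The second equality is the standard formula $\partial_x\ln\tau=-K(x,x)$ \cite{Dys}. As $F$ is Hermitian, $\tau$ is real. It never vanishes and $\tau(0,t)=1$, so $V$ is real and smooth.

We now apply $D$ to (\ref{GL}) for $0<y<x$. Differentiating the integral twice in $x$ produces the terms
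\[
\Big[\frac{d}{dx}K(x,x)+K_x(x,x)\Big]F(x,y)+K(x,x)F_x(x,y),
\]
while (\ref{Green}) produces $K_y(x,x)F(x,y)-K(x,x)F_x(x,y)$. These add up to $(V-v)F$, with $V-v$ evaluated at $x$. Therefore
\begin{equation}
DK+(V-v)F+\int_0^x(DK)(x,z)F(z,y)\,dz=0 .
\end{equation}
Comparison with (\ref{GL}) shows that $DK-(V-v)K$ solves the homogeneous equation, so it vanishes. For any smooth $\Psi$ with $\Psi(0,t)=0$, two integrations by parts using $K(x,0)=0$ then give
\begin{eqnarray}
&&(i\partial_t+\partial_x^2-V)\eta\Psi-\eta(i\partial_t-H)\Psi\nonumber\\
&&\qquad=\Big[2\frac{d}{dx}K(x,x)-(V-v)\Big]\Psi+\int_0^x\big[DK-(V-v)K\big]\Psi\,dy=0 . \label{inter}
\end{eqnarray}
This is the Dyson relation in (\ref{Dyson}).

\emph{The missing boundary condition.} The functions $\Psi_n=We_n$ are smooth and vanish at $x=0$. They solve the TDSE for $H$, as follows from the complex conjugate of (\ref{Green}) with $X=A^\dagger$, $g=e_n^*$ and $a=\pi$. By (\ref{inter}) and (\ref{Q}) the functions
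\begin{equation}
\phi_n=\eta\Psi_n=Qe_n
\end{equation}
solve $i\partial_t\phi_n=(-\partial_x^2+V)\phi_n$, vanish at $x=0$ and form an orthonormal basis at each time.

They also vanish at $x=\pi$, although in general the $\Psi_n$ do not. Indeed, unitarity gives $Q=(Q^\dagger)^{-1}=(\mathbb{I}+B)(W^\dagger)^{-1}$, so that
\begin{equation}
\phi_n(x)=g_n(x)+\int_x^\pi B(x,y)g_n(y)\,dy,\qquad g_n=(W^\dagger)^{-1}e_n=e_n-A^\dagger g_n .
\end{equation}
The last expression shows that $g_n$ is continuous. Since $A^\dagger(\pi,y)=A(y,\pi)^*=0$, we obtain $\phi_n(\pi)=g_n(\pi)=0$.

The $\phi_n$ are therefore a complete set of classical solutions for (\ref{h}), and
\begin{equation}
u(t,t')=Q(t)\,e^{-ih_0(t-t')}\,Q^\dagger(t'). \label{u}
\end{equation}
It remains to solve the constraints (\ref{c1})--(\ref{c3}).

\subsection{Static Hamiltonian and static metric}

The simplest solution is $A=\gamma|s_1\rangle\langle s_1|$ with a constant $\gamma\neq-1$. It gives
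\begin{equation}
\tau=1+\big(|1+\gamma|^2-1\big)\int_0^xs_1^2\,dy ,
\end{equation}
and (\ref{V}) becomes the known isospectral deformation of $v$ \cite{AM,PT}. This agrees with (\ref{u}), which here says that $h=Qh_0Q^\dagger$, and serves as a check on the construction.

\subsection{Static Hamiltonian and time-dependent metric}
\label{secswitch}

We next construct solutions of the TDSE for $H$ that start from zero and end as $e_m$. Let $\chi(t)$ be a complex function with $\chi=0$ near $t=0$, $\chi=1$ near $t=T$ and
\begin{equation}
|\chi^{(k)}(t)|\leq C^{k+1}(k!)^{3/2},\qquad k\geq0 . \label{Gev}
\end{equation}
A standard real example is the normalized primitive of the function equal to $\exp[-(t-a)^{-2}(b-t)^{-2}]$ on $(a,b)$ and to zero elsewhere, where $0<a<b<T$. We define
\begin{equation}
\xi_m(x,t)=\nu_me^{-iE_mt}\sum_{k=0}^\infty\frac{i^k}{k!}\,\chi^{(k)}(t)\,\partial_E^k\sigma(x,E_m). \label{xi}
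\end{equation}

The function $\sigma$ is entire in $E$. The basic estimates in \cite{PT}, together with the differential equation, give $|\partial_x^p\sigma|\leq C_p(1+|E|)^pe^{\pi\sqrt{|E|}}$. Cauchy's inequality on the circle $|E-E_m|=k^2$ then bounds $|\partial_x^p\partial_E^k\sigma|/k!$ by $C_{p,m}k^{2p}e^{\pi k}k^{-2k}$ for $k\geq1$. By (\ref{Gev}) the series (\ref{xi}) converges uniformly with all its derivatives.

From $(H-E)\partial_E^k\sigma=k\,\partial_E^{k-1}\sigma$ we obtain, term by term,
\begin{equation}
i\partial_t\xi_m=H\xi_m,\qquad\xi_m(0,t)=0 .
\end{equation}
Moreover $\xi_m=\chi e_m$ on every interval on which $\chi$ is constant.

For a target $S$ as in (i) we now take
\begin{equation}
A(x,y,t)=\sum_{m,n}(S_{mn}-\delta_{mn})\,\xi_m(x,t)\,e_n^*(y,t). \label{A}
\end{equation}
This finite sum is smooth and satisfies (\ref{c1}) and (\ref{c2}). Near $t=0$ we have $W=\mathbb{I}$, and near $t=T$ we have $W=e^{-ih_0t}Se^{ih_0t}$. In both cases $W$ is unitary, so $F=0$, $\eta=\mathbb{I}$ and $V=v$. Provided that (\ref{c3}) holds, $V$ is thus a pulse, and (\ref{u}) gives
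\begin{equation}
u(T,0)=e^{-ih_0T}S . \label{goal}
\end{equation}

The complex values of $\chi$ serve to secure (\ref{c3}). Let $\chi_1$ and $\chi_2$ be real examples as above, rising from $0$ to $1$ inside $(0,T/2)$ and $(T/2,T)$, respectively, and set
\begin{equation}
\chi=\mu\chi_1+(1-\mu)\chi_2,\qquad\mu\in\mathbb{C}. \label{chi}
\end{equation}
Then \emph{(\ref{c3}) holds for all $\mu$ outside a set of planar measure zero.}

To prove this, note that $A$ is affine in $\mu$, so $\Delta(t,\mu)=\det(\mathbb{I}+A)$ is smooth in $(t,\mu)$ and entire in $\mu$. For $t\leq T/2$ we have $\Delta(t,0)=1$. For $t\geq T/2$ we have $\Delta(t,1)\neq0$, because $W$ is then unitary. Hence $\Delta(t,\cdot)$ never vanishes identically, and each zero of $\Delta$ lies in one of the sets
\begin{equation}
Z_p=\{(t,\mu):\ \partial_\mu^{p-1}\Delta=0,\ \partial_\mu^p\Delta\neq0\},\qquad p\geq1 .
\end{equation}
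By the implicit function theorem $Z_p$ is locally the graph of a smooth function $\mu(t)$. The excluded values of $\mu$ therefore lie on countably many smooth curves, which have measure zero. This argument needs no smallness of $S-\mathbb{I}$ and no lower bound on $T$.

Finally we make the solution explicit. We have
\begin{equation}
\Psi_n=e_n+\sum_m(S_{mn}-\delta_{mn})\xi_m,\qquad F=\sum_{n=1}^N\big(|\Psi_n\rangle\langle\Psi_n|-|s_n\rangle\langle s_n|\big).
\end{equation}
Introduce the row vector $f=(\Psi_1,\dots,\Psi_N,s_1,\dots,s_N)$ and the $2N\times2N$ matrices $\Sigma=\mathrm{diag}(\mathbb{I}_N,-\mathbb{I}_N)$ and $M(x,t)=\int_0^xf^\dagger f\,dy$. Then $F(x,y)=f(x)\Sigma f^\dagger(y)$, and (\ref{GL}) is solved by $K(x,y)=-f(x)[\Sigma+M(x)]^{-1}f^\dagger(y)$. Hence
\begin{equation}
V=v-2\,\partial_x^2\ln\det(\mathbb{I}+\Sigma M),\qquad
\phi_n=\Psi_n-f\,(\Sigma+M)^{-1}\int_0^xf^\dagger\Psi_n\,dy \label{explicit}
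\end{equation}
for all $n\geq1$. Together with (\ref{goal}) this proves (i).

\section{The infinite square well}

We now set $v=0$, so that
\begin{equation}
\sigma(x,E)=\frac{\sin(\sqrt E\,x)}{\sqrt E},\qquad E_n=n^2,\qquad s_n=\sqrt{2/\pi}\,\sin nx,\qquad\nu_n=n\sqrt{2/\pi}.
\end{equation}

\subsection{Elementary solutions and a NOT gate}

Let $w$ be a normalized finite combination of the $e_n$, and let $\Psi$ be a smooth solution of the TDSE for $H$. The kernel $A=|\Psi-w\rangle\langle w|$ satisfies (\ref{c1}) and (\ref{c2}), and $\det(\mathbb{I}+A)=\langle w|\Psi\rangle$. It gives $F=|\Psi\rangle\langle\Psi|-|w\rangle\langle w|$ and
\begin{equation}
V=-2\,\partial_x^2\ln\left[\Big(1+\int_0^x|\Psi|^2dy\Big)\int_x^\pi|w|^2dy+\Big|\int_0^xw^*\Psi\,dy\Big|^2\right]. \label{rankone}
\end{equation}

As a first example take $w=e_1$ and the eigenstate $\Psi=e^{-i\kappa^2t}\sin\kappa x$ of $H$, with $\kappa\in\mathbb{C}\setminus\mathbb{Z}$. Then
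\begin{equation}
\langle w|\Psi\rangle=\sqrt{\frac2\pi}\,\frac{\sin\pi\kappa}{1-\kappa^2}\,e^{i(1-\kappa^2)t}
\end{equation}
never vanishes. For real $\kappa^2$ the metric is static, and (\ref{rankone}) moves the level $E_1$ to $\kappa^2$. For nonreal $\kappa^2$ we obtain a real time-dependent potential that is smooth at all times. Both the potential and all the $\phi_n$ are elementary functions.

As a second example take
\begin{equation}
w=\frac{e_1-e_2}{\sqrt2},\qquad\Psi=w-\sqrt2\,(\xi_1-\xi_2).
\end{equation}
This is (\ref{A}) for $S=\mathbb{I}-2|w(0)\rangle\langle w(0)|$. The pulse (\ref{rankone}) therefore exchanges the two lowest states exactly, and every other state ends as it would have without the pulse, phase included.

For any $T$, almost every $\mu$ is allowed. For long pulses we can name one. If $\chi$ is a fixed function of $t/T$, then (\ref{xi}) gives $\langle w|\Psi\rangle=1-2\chi+O(1/T)$ uniformly in $t$. For $\mu=(1+i)/2$ the quantity $1-2\chi$ moves along straight segments from $1$ to $-i$ to $-1$, so its modulus is at least $1/\sqrt2$. This value of $\mu$ thus works for all sufficiently large $T$.

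\subsection{Solvable pulses acting on infinitely many levels}

Let $S$ be unitary and satisfy (\ref{adm}). Then $|c_0|=1$. A global phase is produced by adding a function of $t$ to $V$, which multiplies $\eta$ by a phase. We may therefore assume $c_0=1$.

By (\ref{adm}) the off-diagonal part of the $n$th column of $S$ decays faster than any power of $n$. By unitarity the off-diagonal part of the $n$th row has the same norm, namely $(1-|S_{nn}|^2)^{1/2}$. Hence, for every $J$,
\begin{equation}
|S_{mn}|\leq C_J(m+n)^{-J}\quad(m\neq n),\qquad d_n:=S_{nn}-1=\sum_{l=1}^{J-1}\frac{c_l}{n^{2l}}+O(n^{-2J}). \label{decay}
\end{equation}
We use the same formula (\ref{A}), now an infinite sum, and must show that it defines a regular kernel. This requires estimates on (\ref{xi}) that are uniform in the level.

Put $\sigma_k(x,n)=n\,\partial_E^k\sigma(x,n^2)/k!$, so that
\begin{equation}
e^{in^2t}\xi_n=\sqrt{2/\pi}\,\sum_{k\geq0}i^k\chi^{(k)}(t)\,\sigma_k(x,n). \label{xin}
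\end{equation}
For $k\geq1$ consider the circle $|E-n^2|=k\max(k,n)$, and let $\kappa=\sqrt E$ with $\mathrm{Re}\,\kappa\geq0$. Since $|\kappa+n|\geq\max(|\kappa-n|,n)$, we have $|\kappa-n|\leq k$ on this circle. There $|\partial_x^p\sigma|\leq\pi(n+k)^pe^{\pi k}$, and for $k\geq J\geq1$ Cauchy's inequality gives
\begin{equation}
|\partial_x^p\sigma_k|\leq\frac{\pi n(n+k)^pe^{\pi k}}{[k\max(k,n)]^k}\leq2^p\pi\,n^{p+1-J}\,k^{p+J}e^{\pi k}k^{-2k}. \label{tail}
\end{equation}
By (\ref{Gev}), the part $k\geq J$ of (\ref{xin}) is thus $O(n^{p+1-J})$ after $p$ derivatives in $x$ and any fixed number of derivatives in $t$.

The case $J=1$ shows that $\xi_n$ is bounded uniformly in $n$, and that each of its derivatives grows at most polynomially in $n$. By (\ref{decay}) the terms $m\neq n$ in (\ref{A}) then sum to a smooth kernel. The terms $m=n$ give
\begin{equation}
\frac2\pi\sum_{n\geq1}d_n\sin ny\sum_{k\geq0}i^k\chi^{(k)}(t)\,\sigma_k(x,n). \label{diag}
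\end{equation}
Fix $q$ and take $J=q+3$. By (\ref{decay}) and (\ref{tail}), the terms with $k\geq J$ and the remainder in $d_n$ contribute a $C^q$ function to (\ref{diag}). What is left is a finite linear combination of the expressions
\begin{equation}
\chi^{(k)}(t)\sum_{n\geq1}n^{-2l}\sigma_k(x,n)\sin ny,\qquad l\geq1 . \label{left}
\end{equation}

Applying $\partial_E=(2\kappa)^{-1}\partial_\kappa$ repeatedly to $\sigma=(e^{i\kappa x}-e^{-i\kappa x})/(2i\kappa)$ shows that
\begin{equation}
\sigma_k(x,n)=P_k(x,1/n)\,e^{inx}-P_k(x,-1/n)\,e^{-inx}
\end{equation}
with polynomials $P_k$. The sum in (\ref{left}) therefore equals $\sum_{n\neq0}n^{-2l}P_k(x,1/n)e^{inx}\sin ny$. This is a finite combination, with coefficients polynomial in $x$, of the functions
\begin{equation}
\sum_{n\neq0}\frac{e^{in\theta}}{n^j},\qquad\theta=x\pm y,\quad j\geq2 .
\end{equation}
These are continuous, and on each of the intervals $-2\pi\leq\theta\leq0$ and $0\leq\theta\leq2\pi$ they are given by Bernoulli polynomials. Hence $A$ is continuous and of class $C^q$ on both closed regions $y\leq x$ and $y\geq x$. As $q$ was arbitrary, $A$ is regular.

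The series (\ref{A}) converges uniformly, and each term satisfies (\ref{c1}) and (\ref{c2}). So (\ref{c2}) holds for the sum, and (\ref{c1}) holds in the sense of distributions, hence classically off the diagonal. The argument for (\ref{c3}) in section \ref{secswitch} did not use that $A$ has finite rank. For almost every $\mu$, formula (\ref{V}) thus defines an exactly solvable pulse obeying (\ref{goal}). This proves the constructive half of (ii).

\subsection{The time evolution of an arbitrary pulse}

We now show that (\ref{adm}) is necessary. The mechanism is the familiar adiabatic behaviour of high levels when the gaps grow \cite{How}, but we need its precise form. Let $V$ be any real smooth function on $[0,\pi]\times[0,T]$ and put $L=i\partial_t+\partial_x^2-V$. Starting from $b_{-1}=0$, define smooth functions
\begin{equation}
b_j(x,t)=\gamma_j(t)+\frac i2\int_0^x(Lb_{j-1})(y,t)\,dy,\qquad j\geq0 . \label{b}
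\end{equation}
For odd $j$ we set $\gamma_j=0$. For even $j$ we fix $\gamma_j$ by $\gamma_j(0)=\delta_{j0}$ and $\int_0^\pi Lb_j\,dx=0$. The latter is a linear equation of the form $i\pi\dot\gamma_j-\gamma_j\int_0^\pi V\,dx=$ a known smooth function, so it has a unique solution. With these choices every $b_j$ with odd $j$ vanishes at $x=0$ and at $x=\pi$.

Consider
\begin{equation}
\tilde\phi_n=\frac{e^{-in^2t}}{i\sqrt{2\pi}}\sum_{j=0}^{2J}b_j(x,t)\left[\frac{e^{inx}}{n^j}-\frac{e^{-inx}}{(-n)^j}\right]. \label{quasi}
\end{equation}
The terms with even $j$ contain the factor $\sin nx$, so $\tilde\phi_n$ satisfies both boundary conditions exactly. We have
\begin{equation}
L\big(e^{i\kappa x-i\kappa^2t}b\big)=e^{i\kappa x-i\kappa^2t}(2i\kappa\,\partial_xb+Lb),\qquad 2i\,\partial_xb_j+Lb_{j-1}=0 .
\end{equation}
All terms in $L\tilde\phi_n$ thus cancel except the one containing $n^{-2J}Lb_{2J}$. Duhamel's formula and the unitarity of $u$ give
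\begin{equation}
\|u(T,0)\tilde\phi_n(0)-\tilde\phi_n(T)\|=O(n^{-2J}). \label{Duh}
\end{equation}

On any time interval on which $V=0$, the $b_j$ are constant for even $j$ and zero for odd $j$. Indeed, if $j$ is even and $b_{j-1}=0$, then $b_j=\gamma_j$ and its equation reads $\dot\gamma_j=0$. Hence $Lb_j=0$ and $b_{j+1}=0$. For a pulse we therefore have
\begin{equation}
\tilde\phi_n(0)=s_n,\qquad\tilde\phi_n(T)=e_n(T)\sum_{l=0}^J\gamma_{2l}(T)\,n^{-2l}.
\end{equation}
Now (\ref{Duh}) is (\ref{adm}) with $c_l=\gamma_{2l}(T)$, which completes the proof of (ii).

\subsection{Transitionless driving of all levels}

Let $v$ again be any smooth well, with Hermitian Hamiltonian $h_v$, eigenvalues $E_n^v$ and real orthonormal eigenfunctions $s_n^v$. The symbols $h_0$ and $s_n$ still refer to the square well. Choose any real smooth ramp $V$ that equals $0$ near $t=0$ and $v$ near $t=T$, and let $Y$ be its time-evolution operator from $0$ to $T$. Equations (\ref{b})--(\ref{Duh}) still apply, with $\tilde\phi_n(0)=s_n$.

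Each time derivative of $\beta_n=e^{in^2t}\tilde\phi_n$ obeys the boundary conditions and is bounded uniformly in $n$. Near $t=T$ we have
\begin{equation}
(h_v-n^2)\,\partial_t^q\beta_n=i\,\partial_t^{q+1}\beta_n+O(n^{-2J}),\qquad q\geq0 .
\end{equation}
The min-max principle gives $|E_m^v-m^2|\leq\max|v|$, so $|E_m^v-n^2|\geq n$ for all $m\neq n$ once $n$ is large. With $\Pi_n=\mathbb{I}-|s_n^v\rangle\langle s_n^v|$ it follows that
\begin{equation}
\|\Pi_n\partial_t^q\beta_n\|\leq n^{-1}\|\Pi_n\partial_t^{q+1}\beta_n\|+O(n^{-2J}).
\end{equation}
Iterating $2J$ times yields $\|\Pi_n\beta_n\|=O(n^{-2J})$. By (\ref{Duh}) there are thus real phases $\theta_n$ such that $\|Ys_n-e^{i\theta_n}s_n^v\|$ decays faster than any power of $n$.

Define a unitary operator $R$ by $Rs_n=e^{i\theta_n}Y^{-1}s_n^v$. Then $S=e^{ih_0T}Re^{-ih_0T}$ satisfies (\ref{adm}) with $c_l=\delta_{l0}$. By (ii) there is a pulse with time-evolution operator $Re^{-ih_0T}$. This pulse followed by the ramp acts as
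\begin{equation}
YRe^{-ih_0T}s_n=e^{i(\theta_n-n^2T)}s_n^v\qquad\text{for all }n .
\end{equation}
Since the potential and the eigenfunctions are real, the same protocol run backwards in time takes each $s_n^v$ to $s_n$, up to a phase. We pass in this way from $v_0$ to the square well and then to $v_1$. Giving each of the four stages a quarter of the available time proves (iii). In contrast to (i) and (ii) this is an existence statement, because the ramps are not solved explicitly.

\section{Conclusions}

A single static non-Hermitian Hamiltonian, the Schr\"odinger operator with one boundary condition removed, generates exactly solvable Hermitian systems with real local potentials and a prescribed time evolution. The target enters only through the metric, which is built from solutions of a linear problem. In every smooth well on an interval this yields all gates on finitely many levels, with no leakage and in arbitrarily short time. For the square well the method of \cite{FF} is complete: whatever a smooth pulse can do, an exactly solvable pulse can do as well. The reachable operators $S$ are precisely the unitaries obeying (\ref{adm}), a set that does not depend on $T$.

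These statements concern time-evolution operators, and they do not solve the TDSE for a potential given in advance. We have also not bounded the size of the potentials as $T\to0$, nor optimized it over $\chi$. Our proofs rely on the ordering of the points of an interval and on its hard walls, so the corresponding questions on the line and in higher dimensions remain open here.

\end{document}
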